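# Overt equals located: a one-lemma proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spitters proved that a closed sublocale of a compact regular locale is overt if and only if it is located. We obtain both directions from one short equivalence in the ambient frame. We also give a self-contained proof of the metric form of the theorem, with two corrections that we show to be necessary. All arguments are constructive and predicative, and none uses countable choice.

## 1. Known results and what is new

The main theorem of Spitters [S] has a form for compact regular locales (his Theorem 4) and a form for totally bounded metric spaces (his Theorem 2). Numbers and quoted statements refer to the arXiv version.

**Previous proofs.** I know of two routes to the compact regular form.

* Spitters identifies a located closed sublocale with an inductively generated "positively closed" sublocale, which he proves overt by induction on covers. Conversely, he uses the compactness of closed sublocales to extract a finite subcover by positive opens.
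* The shortest route I know uses the way-below relation. In a locally compact formal topology, overt closed subspaces correspond to located subsets (Kawai [K1]; see also [K2]). This is related to the Townsend–Thoresen lemma in [J]. One recovers Spitters's statement by comparing the way-below and well-inside relations.

I cite [J] and [K1] from memory, for credit only. No proof below depends on them.

For the metric form, [S] also imports the compactness of the localic completion of a totally bounded space. Vickers [V2] obtains this through powerlocales. Palmgren [P] and Kawai [K3] work with explicit descriptions of the covering relation. Coquand, Palmgren and Spitters [CPS] use Palmgren's description to prove that overt implies located for locally compact metric spaces.

**What is new.**

1. The compact regular theorem follows, at full strength and for any base, from one equivalence, Lemma 1. The proof needs no positively closed sublocales, induction on covers, compactness of sublocales, or way-below relation. It uses compactness once, through a strictly weaker disjunction property.
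2. The metric theorem needs one more lemma, the compactness of the completion. We prove it by a short deletion argument, without powerlocales or an explicit description of the cover.
3. As printed, the metric theorem implies excluded middle. We identify the two faults, give counterexamples, and prove the corrected statement.

The earlier proofs of the compact regular form are not long, so the gain there lies in the notions and lemmas removed. The ingredients have precedents. The easy half of Lemma 1 is the argument of [S, Proposition 9], and the other half keeps Spitters's use of a separating open. The disjunction property says that the map to the one-point locale is closed, which is familiar from the theory of proper maps [Ve]. The Vietoris theorem in [S] is a separate result and is not treated here.

## 2. Definitions

"Finite" means enumerated by a finite list, possibly empty.

Let $X$ be a locale presented by a formal topology with a set $S$ of basic opens. We use frame notation. Every open is $\bigvee U$ for some $U\subseteq S$, and $a\le\bigvee U$ means that $U$ covers $a$. The letters $a,b,c$ denote basic opens. The locale is *compact* if every cover of $1$ by basic opens has a finite subcover.

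We express regularity by a relation $\prec$ on $S$ satisfying:

* **(R1)** If $b\prec a$, then $b\wedge w=0$ and $a\vee w=1$ for some open $w$.
* **(R2)** $a=\bigvee\{b: b\prec a\}$.

By definition, these hold for the well-inside relation on any base of a regular locale. They also hold for the well-inside relation of a presenting normal distributive lattice, which is the case used in [S].

For a proposition $p$, put
$$[p]=\bigvee\{s\in S: p\}.$$
Thus $p$ implies $[p]=1$, and $\neg p$ implies $[p]=0$. Predicatively, $p$ ranges over the propositions for which this subset exists.

For an open $n$, the *closed sublocale* $X\setminus n$ has base $S$, and in it $U$ covers $a$ when $a\le n\vee\bigvee U$. It is *overt* if it has a *positivity predicate*, that is, a subset $P\subseteq S$ satisfying:

* **(Mon)** If $a\in P$ and $a\le n\vee\bigvee U$, then $U$ meets $P$.
* **(Pos)** $a\le n\vee[a\in P]$ for every $a$.

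Since $a\wedge[a\in P]=\bigvee(\{a\}\cap P)$, condition (Pos) is the usual axiom that $\{a\}\cap P$ covers $a$ in $X\setminus n$.

A subset $P\subseteq S$ is *located* if it satisfies:

* **(Split)** If $a\in P$ and $a\le\bigvee U$, then $U$ meets $P$.
* **(Loc)** If $b\prec a$, then $b\notin P$ or $a\in P$.

Write $\neg P=\{b: b\notin P\}$. The sublocale $X\setminus n$ is *located* if $n=\bigvee\neg P$ for some located $P$. These are the definitions of [S].

## 3. The main theorem

In this section $X$ is compact and $\prec$ satisfies (R1) and (R2).

**Lemma 1.** *For every basic open $a$, open $n$ and proposition $p$,*
$$a\le n\vee[p]\quad\Longleftrightarrow\quad \forall b\prec a\ \ (b\le n\ \text{ or }\ p).$$

*Proof.* ($\Leftarrow$) Every $b\prec a$ lies below $n\vee[p]$. Apply (R2).

($\Rightarrow$) Let $b\prec a$, with $w$ as in (R1). Then $1=w\vee a\le w\vee n\vee[p]$. Each member of a finite subcover either lies below $w\vee n$ or witnesses $p$. So either $p$ holds or $w\vee n=1$. In the second case $b=b\wedge(w\vee n)\le n$. ∎

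With $p$ the proposition $a\in P$, the left side of Lemma 1 is (Pos), and the right side becomes (Loc).

**Theorem A.** *A subset $P$ is a positivity predicate on $X\setminus n$ if and only if $P$ is located and $n=\bigvee\neg P$. In particular, a closed sublocale of a compact regular locale is overt if and only if it is located.*

*Proof.* Let $P$ be a positivity predicate. By (Mon) with $U=\emptyset$, $b\le n$ implies $b\notin P$. By (Pos), $b\notin P$ implies $b\le n$. Hence $n=\bigvee\neg P$. Now (Mon) gives (Split), and Lemma 1 turns (Pos) into (Loc).

Conversely, let $P$ be located and $n=\bigvee\neg P$. Then (Split) applied to $\neg P\cup U$ gives (Mon), and Lemma 1 turns (Loc) into (Pos). ∎

This completes the proof of the main theorem.

**Remark.** Compactness was used only through the following property of opens $m$:

* **(D)** If $m\vee[p]=1$, then $m=1$ or $p$.

So Theorem A holds for every regular locale satisfying (D). Under excluded middle every locale satisfies (D). Hence (D) and regularity imply neither the compactness of closed sublocales nor that well inside implies way below, as the discrete space $\mathbb N$ shows. In this precise sense the proof uses less than either earlier route. Moreover, if $1\in S$ and $1\prec1$, the case $a=1$ of Lemma 1 gives back (D).

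The same lemma yields a criterion that mentions no predicate. We need it only to repair a clause of the metric theorem.

**Corollary 2.** *$X\setminus n$ is overt if and only if, whenever $b\prec a$, either $b\le n$ or $a\not\le n$.*

*Proof.* Necessity follows from Theorem A, since $a\in P$ implies $a\not\le n$.

For sufficiency, put $P=\{a: c\not\le n\text{ for some }c\prec a\}$. If $b\prec c\prec a$, then $b\le n$ or $a\in P$. Applying (R2) twice gives (Pos).

For (Mon), let $c\prec a$, $c\not\le n$ and $a\le n\vee\bigvee U$. By (Pos) for the members of $U$, we have $a\le n\vee[U\text{ meets }P]$. Since $c\not\le n$, Lemma 1 shows that $U$ meets $P$. ∎

## 4. The metric form

### 4.1 Statement

Let $M$ be a totally bounded metric space whose distances are Dedekind reals. Let $S$ be the set of formal balls $B_r(x)$, with $x\in M$ and $r$ a positive rational. Put
$$B_r(x)\prec B_s(y)\iff d(x,y)<s-r,\qquad B_r(x)\sqsubseteq B_s(y)\iff d(x,y)\le s-r.$$
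The *localic completion* $X=\operatorname{loc}(M)$ is given by the least cover on $(S,\sqsubseteq)$ such that:

* **(M1)** Each $a$ is covered by $\{b: b\prec a\}$.
* **(M2)** For each $\varepsilon$, the balls of radius $\varepsilon$ cover $X$.

As in any formal topology, $a\wedge b$ is the join of all $c$ with $c\sqsubseteq a$ and $c\sqsubseteq b$.

Let $Y\subseteq M$. A ball $B_r(x)$ *meets* $Y$ if $d(x,y)<r$ for some $y\in Y$. It *misses* $Y$ if it does not meet $Y$. Let $P_Y$ be the set of balls that meet $Y$, and put
$$n_Y=\bigvee\neg P_Y,\qquad Y^{cc}=X\setminus n_Y.$$
Let $\overline Y$ be the sublocale given by the least cover that extends that of $X$ and in which $\{a\}\cap P_Y$ covers $a$, for every $a$.

As in [S, §1.1], $Y$ is *located* if, for all $x$ and $r<s$, either $B_r(x)$ misses $Y$ or $B_s(x)$ meets $Y$. For inhabited $Y$, this says that each distance $d(x,Y)$ is a Dedekind real.

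**Theorem B.** *The following are equivalent:*

* (1) *$Y^{cc}$ is overt.*
* (2) *$Y^{cc}$ is located.*
* (3′) *For all $x$ and $r<s$, either $B_r(x)$ misses $Y$ or $B_s(x)$ does not miss $Y$.*

*The following are also equivalent:*

* (a) *$\overline Y=Y^{cc}$.*
* (b) *$\overline Y$ is compact.*
* (c) *$Y$ is located.*

*Finally, (c) ⇒ (3) ⇒ (2), where (3) is the condition that $\neg\neg Y$ is located.*

The statement in [S] has (3) in place of (3′), and it allows distances that are only upper reals. Section 5 shows that each of these makes it constructively unprovable.

### 4.2 Compactness of the completion

The inductive definition of the cover [CSSV, Theorem 3.3] gives the following induction principle. Call $(a,C)$ a *rule* in each of these cases:

* (i) $C=\{a'\}$, where $a\sqsubseteq a'$.
* (ii) $C=\{b: b\prec a\}$.
* (iii) $C=\{b: b\sqsubseteq a\text{ and }b\sqsubseteq B_\varepsilon(x)\text{ for some }x\}$, for a fixed $\varepsilon$.

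Suppose that $U\subseteq J\subseteq S$, and that $C\subseteq J$ implies $a\in J$ for every rule $(a,C)$. Then $J$ contains every ball covered by $U$.

The next proof follows the pattern of the compactness arguments of Coquand [C] and Vickers [V1].

**Lemma 3.** *$X$ is compact.*

*Proof.* Call $V\subseteq S$ *$\delta$-uniform* if every ball of radius $\delta$ is $\sqsubseteq$ some member of $V$. Call it *uniform* if this holds for some $\delta$. Uniform sets cover $X$, by (M2).

(α) *A uniform set has a finite uniform subset.* Let $V$ be $\delta$-uniform. Take a $\delta/2$-net $z_1,\dots,z_k$ and members $v_i\in V$ with $B_\delta(z_i)\sqsubseteq v_i$. Then $\{v_1,\dots,v_k\}$ is $\delta/2$-uniform.

(β) *If $(a,C)$ is a rule and $V\cup\{a\}$ is $\delta$-uniform, then $V\cup C$ is uniform.* Take $\eta<\delta$, with $\eta\le\varepsilon$ in case (iii). If $B_\delta(x)\sqsubseteq v\in V$, then $B_\eta(x)\sqsubseteq v$. If $B_\delta(x)\sqsubseteq a$, then $B_\eta(x)\sqsubseteq a'$ in case (i), and $B_\eta(x)\in C$ in cases (ii) and (iii).

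Now let $U$ cover $X$. Let $J$ be the set of balls $a$ that can always be deleted, in the sense that for every finite $F\subseteq S$,
$$U\cup F\cup\{a\}\text{ is uniform}\ \Longrightarrow\ U\cup F\text{ is uniform}.$$

(γ) *If $C\subseteq J$, $F$ is finite and $U\cup F\cup C$ is uniform, then $U\cup F$ is uniform.* By (α), only finitely many members of $C$ are needed. Delete them one at a time.

Clearly $U\subseteq J$. By (β) and (γ), $J$ is closed under the rules. Hence $J=S$. Since $S$ is uniform, (γ) with $C=S$ and $F=\emptyset$ shows that $U$ is uniform. By (α), it has a finite subcover. ∎

### 4.3 Proof of Theorem B

We begin with three direct checks.

*Regularity.* Condition (R2) follows from (M1). For (R1), let $b=B_r(x)\prec a=B_s(y)$, and choose $\varepsilon$ with $d(x,y)+r+3\varepsilon<s$. For each $z$, either $d(x,z)>r+\varepsilon$ or $d(x,z)<r+2\varepsilon$. In the first case $B_\varepsilon(z)\wedge b=0$, and in the second $B_\varepsilon(z)\sqsubseteq a$. By (M2), the join of the balls disjoint from $b$ serves as $w$. Together with Lemma 3, this shows that Section 3 applies to $X$.

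*Points.* Consider the relation "every point of $Y$ in $a$ lies in some member of $U$". It is a cover on $(S,\sqsubseteq)$ satisfying (M1) and (M2), because whenever $y$ lies in a ball $u$, all sufficiently small balls centred at $y$ are $\prec u$. It also satisfies the extra axiom of $\overline Y$. By minimality it contains the covers of $\overline Y$ and of $X$. Hence $P_Y$ satisfies (Split) in both locales. In particular, $b\le n_Y$ if and only if $b$ misses $Y$.

*Concentric balls suffice.* If $B_r(x)\prec a$, then $B_s(x)\sqsubseteq a$ for some $s>r$. So $Y$ is located if and only if $P_Y$ is located. For the same reason, (3′) is the criterion of Corollary 2 for $n_Y$.

The implications now follow.

**(1) ⇔ (2) ⇔ (3′).** Apply Theorem A and Corollary 2.

**(c) ⇒ (a).** By Theorem A, $P_Y$ satisfies (Pos) on $Y^{cc}$. By minimality, every covering in $\overline Y$ therefore holds in $Y^{cc}$. The reverse inclusion holds because $n_Y=0$ in $\overline Y$.

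**(a) ⇒ (b).** If $U$ covers $Y^{cc}$, then $\neg P_Y\cup U$ covers $X$. Take a finite subcover and keep the members that come from $U$.

**(b) ⇒ (c).** Conditions (R1) and (R2) pass to sublocales, so Lemma 1 applies in $\overline Y$. There $a\le0\vee[a\in P_Y]$. Thus, for $b\prec a$, either $a$ meets $Y$ or $b=0$ in $\overline Y$. In the latter case $b$ misses $Y$, by (Split).

**(c) ⇒ (3) ⇒ (2).** The sets $Y\subseteq\neg\neg Y$ are missed by the same balls. This gives the first implication. It also gives $n_{\neg\neg Y}=n_Y$, so under (3) the located predicate $P_{\neg\neg Y}$ witnesses (2). ∎

## 5. The two corrections are necessary

Fix a proposition $p$.

**Example 4: (2) ⇒ (3) implies $\neg p\vee\neg\neg p$.** Let $M=\mathbb Q\cap[0,1]$, and let $D$ be its decidable subset of dyadic rationals. Put
$$Y=\{x\in D: p\}\cup\{x\in M\setminus D:\neg p\}.$$
Both $D$ and $M\setminus D$ are dense, so a ball missing $Y$ would give both $\neg p$ and $\neg\neg p$. Thus no ball misses $Y$, and $Y^{cc}=X$. This sublocale is located, with predicate $P_M=S$.

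Suppose that $\neg\neg Y$ is located. Since $B_1(0)$ does not miss it, $B_2(0)$ contains some $x\in\neg\neg Y$. If $x\in D$, then $\neg\neg p$. If $x\notin D$, then $\neg p$.

**Example 5: for upper-real distances, each of (1) ⇒ (2), (a) ⇒ (c) and (b) ⇒ (c) implies $p\vee\neg p$.** An upper-real metric is given only by the relations $d(x,y)<q$. Section 4 used Dedekind distances only to verify (R1). So Lemma 3, the check on points, and the implications
$$\text{(c)}\Rightarrow\text{(3)}\Rightarrow\text{(2)}\Rightarrow\text{(1)},\qquad \text{(c)}\Rightarrow\text{(a)}\Rightarrow\text{(b)}$$
hold in this generality, with the same proofs.

Take $M=\{0,1\}$ and $Y=\{1\}$, with
$$d(0,1)<q\iff q>3\ \text{ or }\ (q>1\text{ and }p).$$
The balls $e_i=B_{1/2}(i)$ cover $X$, and $e_0\le n_Y$. Every ball $c\sqsubseteq e_1$ has centre $1$, so $a\wedge e_1\le[a\in P_Y]$ for every $a$. Hence $a\le n_Y\vee[a\in P_Y]$, and $P_Y$ is a positivity predicate on $Y^{cc}$. This proves (1). Conditions (a) and (b) follow from (Pos) exactly as in Section 4.3.

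Each of the balls $B_2(0)\prec B_3(0)$ meets $Y$ if and only if $p$ holds. So (c) gives $\neg p\vee p$. Now suppose that a located predicate $P$ witnesses (2). If $B_2(0)\notin P$, then $B_2(0)\le n_Y$, which gives $\neg p$. If $B_3(0)\in P$, then (Split) applied to $B_3(0)\le n_Y\vee[p]$ gives $p$. So (2) also gives $\neg p\vee p$.

Neither example affects Theorem A, which holds exactly as Spitters stated it.
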